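\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\UE}{\overline{\mathbf{E}}}
\newcommand{\LE}{\underline{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The exact condition for the law of the iterated logarithm in the game with quadratic and stronger hedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the forecasting game of Miyabe and Takemura, we show that one explicit series in Forecaster's prices decides whether Skeptic can force the upper half of the law of the iterated logarithm. Under Kolmogorov's condition on the variances it decides the whole law. For forecasts announced in advance we find the exact value of the limit superior with no side condition. We also show that the original hypothesis of Miyabe and Takemura yields the full Erd\H{o}s--Feller--Kolmogorov--Petrowsky test.
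\end{abstract}

\section{Background and the main results}

Let $S_n$ be the partial sums of independent centered random variables $X_n$, and suppose that the variance $A_n$ of $S_n$ is finite and tends to infinity. Put
\[
\ell_n=\ln\ln A_n,\qquad a_n=\sqrt{2A_n\ell_n},\qquad b_n=\sqrt{A_n/\ell_n},
\]
where $A_n$ is read as $e^e$ whenever it is smaller. The law of the iterated logarithm (LIL) is the assertion
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}S_n/a_n=1 .
\end{equation}
Kolmogorov \cite{Kol} proved that it holds almost surely if the summands are bounded by constants of order $o(b_n)$. Marcinkiewicz and Zygmund \cite{MZ} showed that $O(b_n)$ is not enough, and Stout \cite{Stout} extended Kolmogorov's theorem to martingales.

Moment conditions can be imposed on the larger scale $a_n$. Wittmann \cite{W85,W87} proved \eqref{eq:LIL} when $A_{n+1}/A_n$ is bounded and $\sum_n\mathbf E|X_n|^\alpha/a_n^\alpha<\infty$ for some $\alpha>2$. Zhang \cite{Zhang} carried this over to independent variables under a sub-linear expectation, and found necessary and sufficient conditions in the identically distributed case. In the results of Wittmann and Zhang, $A_n$ is not random.

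A finer statement is the Erd\H{o}s--Feller--Kolmogorov--Petrowsky test. For a positive non-decreasing function $\psi$ on $[1,\infty)$ it reads
\begin{equation}\label{eq:EFKP}
S_n\ge\sqrt{A_n}\,\psi(A_n)\ \text{ i.o.}\iff
I(\psi):=\int_1^\infty\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}t=\infty .
\end{equation}
See Feller \cite{Feller} for independent summands and \cite{JJS,EM,BHW} for martingales. Sasai, Miyabe and Takemura \cite{SMT} proved a self-normalized game-theoretic version, in which a bound on each outcome is announced beforehand.

The game-theoretic LIL is due to Shafer and Vovk \cite{SV}, whose lower bound also needs such announced bounds. Miyabe and Takemura \cite{MT} replaced the bounds by a hedge $h$ that grows faster than $x^2$. Their game is as follows.

\begin{quote}
{\sc Unbounded Forecasting with Quadratic and Stronger Hedges} (UFQSH)\\
\textbf{Protocol}: $\cK_0:=1$. FOR $n=1,2,\ldots$:\\
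\hspace*{5mm}Forecaster announces $m_n\in\mathbb R$, $v_n\ge0$ and $w_n\ge h(\sqrt{v_n})$.\\
\hspace*{5mm}Skeptic announces $M_n,V_n\in\mathbb R$ and $W_n\ge0$.\\
\hspace*{5mm}Reality announces $x_n\in\mathbb R$.\\
\hspace*{5mm}$\cK_n:=\cK_{n-1}+M_n(x_n-m_n)+V_n((x_n-m_n)^2-v_n)$\\
\hspace*{30mm}${}+W_n(h(x_n-m_n)-w_n)$.
\end{quote}

The restrictions on $w_n$ and $W_n$ come from the coherence of the game and from Skeptic's duty to keep $\cK_n\ge0$ \cite[Section 2]{MT}. Skeptic \emph{can force} an event if he has a strategy that observes this duty and makes $\cK_n\to\infty$ whenever the event fails. Reality \emph{can comply} with an event if she has a strategy that makes it happen and keeps $\cK_n$ bounded, whenever Skeptic observes his duty. From now on
\[
S_n=\sum_{i\le n}(x_i-m_i),\qquad A_n=\sum_{i\le n}v_i,\qquad\sigma_n=\sqrt{v_n}.
\]

\begin{theorem}[Miyabe and Takemura \cite{MT}]\label{th:MT}
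Let $h\in C^2$ be even, let $h(0)=h'(0)=h''(0)=0$, and let $h''$ be strictly increasing, unbounded and concave on $[0,\infty)$. Then Skeptic can force \eqref{eq:LIL} on the event
\begin{equation}\label{eq:MT}
A_n\to\infty\quad\text{and}\quad\sum_n\frac{w_n}{h(b_n)}<\infty .
\end{equation}
\end{theorem}

They asked whether, for constant prices, $h$ may be taken arbitrarily close to $x^2$. We work throughout with a wider class of hedges.

\begin{assumption}\label{as:h}
$h(x)=\int_0^{|x|}y\,G(y^{q-2})\,dy$, where $q\ge3$ and $G$ is continuous, strictly increasing, unbounded and concave on $[0,\infty)$, with $G(0)=0$.
\end{assumption}

The hedges of Theorem \ref{th:MT} satisfy this with $q=3$ and $G(y)=\int_0^1h''(sy)\,ds$. Every power $|x|^\alpha$ with $\alpha>2$ satisfies it with $q=\max(3,\alpha)$.

For $t>\sigma_n$, let $p_n(t)$ be the largest $p\in[0,v_n/t^2]$ such that
\begin{equation}\label{eq:p}
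p\,h(t)+(1-p)\,h(r)\le w_n,\qquad\text{where } r=\sqrt{\frac{v_n-pt^2}{1-p}} .
\end{equation}
This turns out to be the upper probability of $|x_n-m_n|\ge t$. Put $p_n=p_n(a_n)$. Since $r\le\sigma_n$, we have
\begin{equation}\label{eq:pbounds}
\min\Big\{\frac{v_n}{a_n^2},\frac{w_n-h(\sigma_n)}{h(a_n)}\Big\}\le p_n\le
\min\Big\{\frac{v_n}{a_n^2},\frac{w_n}{h(a_n)}\Big\}.
\end{equation}
Our basic condition is
\begin{equation}\label{eq:H}
A_n\to\infty\quad\text{and}\quad\sum_np_n<\infty .
\end{equation}
Let $B_k=\{n:e^k\le A_n<e^{k+1}\}$ for $k\ge3$. For a set $R$ of rounds put
\[
\rho(R)=\inf\Big\{s>0:\sum_{k:\,B_k\cap R\ne\emptyset}k^{-s}<\infty\Big\}.
\]
Let $\rho=\rho(\mathbb N)$ and $\rho_0=\sup_{\epsilon>0}\rho(\{n:\sigma_n>\epsilon b_n\})$, so that $0\le\rho_0\le\rho\le1$.

\begin{theorem}\label{th:main}
In UFQSH the following hold.
\begin{enumerate}
\item Skeptic can force
\[
\Big(A_n\to\infty\text{ and }\sum_np_n<\infty\Big)\ \Rightarrow\
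\sqrt{\rho-\rho_0}\le\limsup_{n\to\infty}\frac{S_n}{a_n}\le\sqrt\rho .
\]
\item Reality can comply with
\[
\sum_np_n=\infty\ \Rightarrow\ \limsup_{n\to\infty}\frac{|S_n|}{a_n}=\infty .
\]
\end{enumerate}
\end{theorem}

Two special cases are verified in Section \ref{sec:hedge}. First, Kolmogorov's condition $\sigma_n=o(b_n)$ gives $\rho=1$ and $\rho_0=0$. Under it, \eqref{eq:H} is therefore the exact condition for the LIL. Since \eqref{eq:MT} implies both \eqref{eq:H} and $\sigma_n=o(b_n)$, this contains Theorem \ref{th:MT}. Second, if $A_n\to\infty$ and $\sum_nw_n/h(a_n)<\infty$, then $\rho_0=0$ and the limit superior equals $\sqrt\rho$. This extends Wittmann's theorem to variances that depend on the past. It also replaces his condition on $A_{n+1}/A_n$ by the exact condition $\rho=1$.

When the forecasts are known in advance, the limit superior is determined in all cases. Put
\begin{gather*}
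\Psi_n(\lambda)=\sum_{i\le n}\ln\cosh(\lambda\sigma_i),\qquad
\Psi_n^*(y)=\sup_{\lambda\ge0}\,(\lambda y-\Psi_n(\lambda)),\\
\Gamma=\inf\Big\{c>0:\sum_{k:\,B_k\ne\emptyset}\ \max_{n\in B_k}e^{-\Psi_n^*(ca_n)}<\infty\Big\}.
\end{gather*}
Since $\Psi_n(\lambda)\le\lambda^2A_n/2$, we have $\Gamma\le1$.

\begin{theorem}\label{th:fixed}
Suppose that the sequence $(v_n,w_n)$ is announced before the game starts and that $A_n\to\infty$. If $\sum_np_n<\infty$, then Skeptic can force $\limsup_nS_n/a_n=\Gamma$. He can force \eqref{eq:LIL} if and only if $\sum_np_n<\infty$ and $\Gamma=1$.
\end{theorem}

The number $\Gamma$ depends only on $(v_n)$. The choice $w_n=h(\sigma_n)$, for which $p_n=0$, shows that it is the almost sure limit superior for the coin-tossing walk $\sum\pm\sigma_n$. Thus either Skeptic can force the coin-tossing value, or Reality can make $|S_n|/a_n$ unbounded.

Condition \eqref{eq:MT} is stronger than the LIL requires. It gives a correspondingly stronger conclusion.

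\begin{theorem}\label{th:test}
Let $q=3$. For every positive non-decreasing $\psi$, Skeptic can force \eqref{eq:EFKP} on the event \eqref{eq:MT}.
\end{theorem}

For constant prices the two thresholds coincide.

\begin{corollary}\label{cor:const}
Let $v_n\equiv v>0$ and $w_n\equiv w>h(\sqrt v)$. The following are equivalent.
\begin{enumerate}
\item $\sum_{n\ge3}1/h(\sqrt{n\ln\ln n})<\infty$.
\item For every positive non-decreasing $\psi$, Skeptic can force \eqref{eq:EFKP}.
\item Skeptic can force \eqref{eq:LIL}.
\end{enumerate}
\end{corollary}

This answers the question of \cite{MT} in the negative and locates the threshold; see Example \ref{ex:hedge}. The equivalence of (i) and (iii) is the counterpart in this game of Zhang's criterion \cite{Zhang}. Kumon, Takemura and Takeuchi \cite{KTT} obtained a threshold of the same kind for the strong law.

The results are sharp in two further respects. Example \ref{ex:adaptive} shows that the lower bound in Theorem \ref{th:main} is attained, and that Theorem \ref{th:fixed} is false for an adaptive Forecaster. Example \ref{ex:scale} shows that $b_n$ cannot be enlarged by any factor tending to infinity in Theorem \ref{th:test}.

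Several ingredients have classical sources. Exponents such as $\rho$ appear in Weber's LIL along subsequences \cite{Weber}. Criteria that sum over blocks, as $\Gamma$ does, are well known for independent summands \cite{Petrov}, and we claim no novelty for the coin-tossing case. Lemma \ref{lem:round} uses Bennett's quadratic bounds \cite{Bennett}, and its last part is a supermartingale form of the Fuk--Nagaev inequality \cite{FN}. Lemma \ref{lem:lower} adapts the combination of three exponential processes in \cite{SV,MT}. The validity of the integral test is proved by the method of mixtures \cite{RS,SMT}; see also \cite{Bal} for the link between $I(\psi)$ and the mass of the prior. For its sharpness we sell a single mixture of infinite mass, in place of the cycles used in \cite{SMT}.

\section{Facts and proofs}

We take $m_n\equiv0$, which loses no generality. Positive constants, which may change from line to line, are denoted by $C$. The game is symmetric under $x_n\mapsto-x_n$, so whatever we force for $S_n$ can also be forced for $-S_n$.

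\subsection{Upper expectations}

A \emph{portfolio} is a function $\alpha+Mx+Vx^2+Wh(x)$ with $W\ge0$. Its \emph{price} at round $n$ is $\alpha+Vv_n+Ww_n$. Let $\UE_nf$ be the infimum of the prices of portfolios that dominate $f$, and let $\LE_nf=-\UE_n(-f)$. The functional $\UE_n$ is monotone, subadditive and positively homogeneous, and it is linear on quadratic polynomials.

Call a finitely supported probability $\mu$ \emph{admissible} if it has mean $0$, variance $v_n$ and $\int h\,d\mu\le w_n$. Then $\int f\,d\mu\le\UE_nf$. The fair coin on $\pm\sigma_n$ is admissible. So is the symmetric law $\mu_{n,t}$ with total mass $p_n(t)$ on $\pm t$ and the rest on $\pm r$, where $r$ is as in \eqref{eq:p}.

A quantity is \emph{predictable} if it is known after Forecaster's $n$th move. A process $Y_n$ is a \emph{supermartingale} if $\UE_nY_n\le Y_{n-1}$, where $Y_n$ is regarded as a function of $x_n$. It is a \emph{submartingale} if $\LE_nY_n\ge Y_{n-1}$.

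We use two standard facts \cite[Chapter 3]{SV}. To force an event it suffices to make the capital unbounded outside it, starting from any initial capital. Countably many events that can be forced can be forced simultaneously.

\begin{lemma}\label{lem:drift}
Let $Y_n\ge0$ and $\UE_nY_n\le Y_{n-1}+\alpha_n$, where $\alpha_n\ge0$ is predictable. Then Skeptic can force $\sum_n\alpha_n<\infty\Rightarrow\sup_nY_n<\infty$.
\end{lemma}

\begin{proof}
Fix an integer $D$ and start with capital $Y_0+D+1$. As long as $\sum_{i\le n}\alpha_i\le D$, buy a portfolio that dominates $Y_n$ and costs at most $Y_{n-1}+\alpha_n+2^{-n}$. Until betting stops, the capital is at least $Y_n$. Now combine over $D$.
\end{proof}

A process may also be started at a later round, by adding its initial value to $\alpha_n$. Applied to counting processes, the lemma is the first Borel--Cantelli lemma.

\subsection{Consequences of the assumption on the hedge}\label{sec:hedge}

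Put $g(y)=G(y^{q-2})$ and $\omega_q(y)=\min(y^2,|y|^q)$. For $c\ge1$, concavity gives $g(y)\le g(cy)\le c^{q-2}g(y)$. Hence
\begin{equation}\label{eq:scale}
c^2h(x)\le h(cx)\le c^qh(x)\quad(c\ge1),\qquad h(x)/h(t)\ge\omega_q(x/t)\quad(t>0).
\end{equation}
Also $h(x)/x^2$ increases to infinity as $x\to\infty$.

We can now verify the special cases of Theorem \ref{th:main}. Let $A_n\to\infty$. If $A_{n+1}/A_n$ is bounded, the indices of the non-empty blocks $B_k$ have bounded gaps, so $\rho=1$. In particular $\sigma_n=o(b_n)$ gives $\rho=1$, and it clearly gives $\rho_0=0$. Condition \eqref{eq:MT} implies \eqref{eq:H} by \eqref{eq:pbounds}, and it implies $\sigma_n=o(b_n)$ because $\omega_q(\sigma_n/b_n)\le w_n/h(b_n)$. Finally, a round $n\in B_k$ with $\sigma_n>\epsilon b_n$ has $w_n/h(a_n)\ge\omega_q(\sigma_n/a_n)\ge(\ln k)^{-q}/C_\epsilon$. So $\sum_nw_n/h(a_n)<\infty$ gives $\rho_0=0$.

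The next lemma says that the single number $p_n(t)$ controls all outcomes noticeably larger than $\sigma_n$.

\begin{lemma}\label{lem:tail}
For each $\delta>0$ there is $C_\delta$ such that, for all $t>\sigma_n$,
\[
\UE_n\big[\omega_q(x/t)\one\{|x|\ge(1+\delta)\sigma_n\}\big]\le C_\delta\,p_n(t).
\]
\end{lemma}

\begin{proof}
If $p_n(t)=v_n/t^2$, use the portfolio $x^2/t^2$. Otherwise, by maximality, equality holds in \eqref{eq:p} for $p=p_n(t)$, and $0<r\le\sigma_n$. The price of every portfolio is then its integral with respect to $\mu_{n,t}$. Consider
\[
H(x)=h(x)-h(r)-\tfrac12g(r)(x^2-r^2)=\int_r^{|x|}y\,(g(y)-g(r))\,dy\ge0 .
\]
Its price is $p_n(t)H(t)$, and $H(t)>0$. It suffices to prove that $\omega_q(s/t)\le C_\delta H(s)/H(t)$ for $s\ge(1+\delta)r$.

For $s>r$ we have $2H(s)\le s^2(g(s)-g(r))=sH'(s)$, so $H(s)/s^2$ is non-decreasing. This settles the case $s\ge t$.

For $s<t$, let $D$ be the slope of the chord of $G$ over $[r^{q-2},s^{q-2}]$. By concavity, $g(y)-g(r)$ is at least $D(y^{q-2}-r^{q-2})$ on $[r,s]$, and at most $Dy^{q-2}$ on $[s,\infty)$. The first bound and $r\le s/(1+\delta)$ give $Ds^q\le C_\delta H(s)$. The second gives
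\[
H(t)\le H(s)+Dt^q\le(1+C_\delta)(t/s)^qH(s).\qedhere
\]
\end{proof}

In particular, the event $|x_n|\ge\max(\epsilon a_n,2\sigma_n)$ has upper probability at most $C_\epsilon p_n$. Since $\sigma_n\le a_n/\sqrt{2\ell_n}$, Lemma \ref{lem:drift} shows that on \eqref{eq:H} Skeptic can force
\begin{equation}\label{eq:small}
x_n=o(a_n).
\end{equation}

\subsection{Estimates for one round}

Let $\Phi(z)=e^z$ for $z\le0$ and $\Phi(z)=(1+z/q)^q$ for $z\ge0$. This function is $C^1$, increasing and convex. It satisfies $\Phi'\le\Phi$, and $\Phi''\le\Phi'$ away from $0$. Thus $y\mapsto\Phi(\ln y)$ is concave, which means that
\begin{equation}\label{eq:Phi}
\Phi(z+d)\le\Phi(z)+\Phi'(z)(e^d-1)\qquad(z,d\in\mathbb R).
\end{equation}

\begin{lemma}\label{lem:round}
Let $\epsilon>0$. For every sufficiently small $\delta>0$ there is $C$ with the following property. Let $\lambda\ge1/a_n$, and put $u=\lambda x$, $\tau=\lambda\sigma_n$ and $\tau^*=\tau+\delta(1+\tau)$. Then
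\begin{enumerate}
\item $\UE_n[e^u\one\{u\le\tau^*\}]\le e^{\epsilon\tau^2}\cosh\tau$;
\item $\LE_n[e^u\one\{|u|\le\tau^*\}]\ge(1-C(\lambda a_n)^qp_n)\,e^{-\epsilon\tau^2}\cosh\tau$;
\item $\UE_n\Phi\big(z+\lambda\min(x,a_n)-\ln\cosh\tau-\epsilon\tau^2\big)\le\Phi(z)+C(\lambda a_n)^qp_n$ for all $z\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=(\lambda a_n)^q\omega_q(x/a_n)\one\{|u|>\tau^*\}$. By Lemma \ref{lem:tail}, $\UE_nT\le C(\lambda a_n)^qp_n$. Treating $|x|\ge a_n$ and $|x|<a_n$ separately, we see that
\begin{equation}\label{eq:T}
u^2+\big(1+\min(|u|,\lambda a_n)\big)^q\le CT\qquad\text{if }|u|>\tau^*.
\end{equation}
Choose $\tau_0\in(0,1]$ so small that, for $\tau\le\tau_0$, both numbers $1+e^{\pm3\tau_0}\tau^2/2$ lie between $e^{-\epsilon\tau^2}\cosh\tau$ and $e^{\epsilon\tau^2}\cosh\tau$. Take $\delta\le\tau_0$ so small that $\tau^*-\tau\le\epsilon\tau^2$ for $\tau>\tau_0$.

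\medskip\noindent(i)
If $\tau\le\tau_0$, then $\tau^*\le3\tau_0$, and we use the majorant $1+u+e^{3\tau_0}u^2/2$. If $\tau>\tau_0$, let $Q$ be the quadratic polynomial that is tangent to $e^u$ at $-\tau$ and equal to it at $\tau$. The remainder formula for Hermite interpolation gives $Q(u)\ge e^u$ for $u\le\tau$, and $Q$ is increasing beyond $\tau$. So $e^{\tau^*-\tau}Q$ is a majorant. Its price is $e^{\tau^*-\tau}\cosh\tau$.

\medskip\noindent(ii)
It suffices to find a quadratic $Q$, with price $P\ge e^{-\epsilon\tau^2}\cosh\tau$, such that $Q\le e^u$ for $|u|\le\tau^*$ and $Q\le CPu^2$ for $|u|>\tau^*$. Indeed, \eqref{eq:T} then gives $e^u\one\{|u|\le\tau^*\}\ge Q-CPT$. If the factor $1-C(\lambda a_n)^qp_n$ is negative, the claim is trivial.

If $\tau\le\tau_0$, take $Q=1+u+e^{-3\tau_0}u^2/2$. If $\tau>\tau_0$, put $\tau_*=\tau^2/\tau^*$, and let $Q$ be tangent to $e^u$ at $\tau_*$ and equal to it at $-\tau^*$. Then $Q\le e^u$ for $u\ge-\tau^*$. The centered law on $\{-\tau^*,\tau_*\}$ has variance $\tau^2$, and $\tau_*\ge2\tau-\tau^*$. Therefore
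\[
P=\frac{\tau^*e^{\tau_*}+\tau_*e^{-\tau^*}}{\tau^*+\tau_*}\ge\frac{e^{\tau_*}+e^{-\tau^*}}2\ge e^{\tau-\tau^*}\cosh\tau .
\]
Moreover $Q\le e^{\tau_*}(1+|u-\tau_*|+(u-\tau_*)^2/2)$, which is at most $CPu^2$ for $|u|>\tau^*$.

\medskip\noindent(iii)
Put $\bar u=\lambda\min(x,a_n)$, $\kappa=\ln\cosh\tau+\epsilon\tau^2$ and $z_0=1+q2^{q+1}$.

Suppose first that $z\le z_0(1+\tau)$. If $u>\tau^*$, then $\bar u\ge\tau$, and $\Phi(z+\bar u-\kappa)\le CT$ by \eqref{eq:T}. If $u\le\tau^*$, we use \eqref{eq:Phi}. Since $\Phi'\le\Phi$, in both cases
\[
\Phi(z+\bar u-\kappa)\le\Phi(z)+\Phi'(z)\big(e^{u-\kappa}\one\{u\le\tau^*\}-1\big)+CT,
\]
and the claim follows from (i).

Suppose next that $z>z_0(1+\tau)$. Put $y=z-\ln\cosh\tau$, so that $y\ge q2^{q+1}(1+\tau)\ge\tau^*$. On $(-\infty,2y]$ we have $\Phi''\le q2^q\Phi'(y)/y$. Hence
\[
\Phi(y+u)\le Q(u):=\Phi(y)+\Phi'(y)(u+q2^qu^2/y)\qquad(u\le y).
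\]
The polynomial $Q$ is positive and increasing on $[0,\infty)$. So $\Phi(y+\bar u)\le Q(u)$ if $\bar u\le y$, while $\Phi(y+\bar u)\le\Phi(2\bar u)\le Q(u)+CT$ if $\bar u>y$. From
\begin{equation}\label{eq:tanh}
\tanh t\ge t/(1+t)\qquad(t\ge0)
\end{equation}
we get $\ln\cosh\tau\ge\tau^2/(2+2\tau)$. The price of $Q$ is therefore at most $\Phi(y)+\Phi'(y)\ln\cosh\tau\le\Phi(z)$. Since $z-\kappa\le y$, this proves (iii).
\end{proof}

\subsection{Upper bound (validity)}

Put $\beta_k=\sqrt{e^{-k}\ln k}$. For an integer $J\ge1$ and $k\ge J+3$, define the \emph{window}
\[
R_k=B_{k-J}\cup\dots\cup B_k ,
\]
and let $\nu_k\ge0$ be the last $n$ with $A_n<e^{k-J}$. Membership of $n$ in $R_k$ is predictable, and each round lies in at most $J+1$ windows. For fixed $J$ and $n\in R_k$, the product $\beta_ka_n$ is of exact order $\ln k$. Also
\begin{equation}\label{eq:window}
\beta_k^2\sum_{i\in R_k}v_i\le e\ln k,\qquad a_{\nu_k}\le e^{-J/2}a_n\quad(n\in B_k).
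\end{equation}
Strategies attached to windows are used only for sufficiently large $k$.

\begin{lemma}\label{lem:upper}
On \eqref{eq:H}, Skeptic can force $S_n=O(a_n)$. Moreover, given constants $z_k\ge0$, he can force the following. If \eqref{eq:H} holds and $\sum_{k:R_k\ne\emptyset}e^{-z_k}<\infty$ for every $J$, then for every $\Theta>0$
\begin{equation}\label{eq:upper}
\sup_{0\le\lambda\le\Theta\beta_k}\big(\lambda S_n-\Psi_n(\lambda)\big)\le z_k+o(\ln k)\qquad(n\in B_k,\ k\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$ and rational numbers $\theta,\epsilon>0$. With $\lambda=\theta\beta_k$, let
\[
U^k_n=-z_k+\sum_{i\in R_k,\,i\le n}\big(\lambda\min(x_i,a_i)-\ln\cosh(\lambda\sigma_i)-\epsilon\lambda^2v_i\big),
\]
stopped when it first exceeds $\epsilon\ln k$. Let $Y_n$ be the sum of $(\ln k)^{-q}\Phi(U_n^k)$ over those $k$ for which $R_k$ contains a round $i\le n$. By Lemma \ref{lem:round}(iii), $\UE_nY_n\le Y_{n-1}+\alpha_n$. Here $\alpha_n$ is $Cp_n$ plus the sum of $e^{-z_k}$ over the windows that begin at round $n$. By Lemma \ref{lem:drift}, Skeptic can force $Y_n$ to be bounded.

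Each stopped process contributes at least $(\epsilon/q)^q$ to $Y_n$ for ever, so only finitely many are stopped. With \eqref{eq:small} and \eqref{eq:window} we obtain, for all large $k$ and all $n\in B_k$,
\begin{equation}\label{eq:upper2}
\lambda(S_n-S_{\nu_k})\le\Psi_n(\lambda)+z_k+\epsilon(1+e\theta^2)\ln k .
\end{equation}

First apply this to $\pm S_n$ with $z_k=2\ln k$, $J=2$ and $\theta=\epsilon=1$. It gives $|S_n|/a_n\le e^{-1}|S_{\nu_k}|/a_{\nu_k}+C$. By induction, $S_n=O(a_n)$.

Now return to the given $z_k$. We have $\lambda|S_{\nu_k}|\le C\theta e^{-J/2}\ln k$, where $C$ depends only on the path. Letting $J\to\infty$ and $\epsilon\to0$ in \eqref{eq:upper2} proves the bound in \eqref{eq:upper} at $\lambda=\theta\beta_k$ for each rational $\theta$. The functions $\theta\mapsto(\theta\beta_kS_n-\Psi_n(\theta\beta_k))/\ln k$ are uniformly Lipschitz on $[0,\Theta]$, so the bound is uniform.
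\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}(i)]
Use Lemma \ref{lem:upper} with $z_k=s\ln k$ for all rational $s>0$. Its hypothesis holds when $s>\rho$. If $S_n>0$, take $\lambda=S_n/A_n=O(\beta_k)$ in \eqref{eq:upper}. Since $\Psi_n(\lambda)\le\lambda^2A_n/2$, we get $S_n^2/(2A_n)\le(s+o(1))\ell_n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:fixed}]
Let $c'>c>\Gamma$. Let $z_k$ be the minimum of $2\ln k$ and the numbers $\Psi_n^*(ca_n)$, $n\in B_k$. Then $\sum_ke^{-z_k}<\infty$. Put $\Theta=3/(c'-c)$. For $n\in B_k$, let $\lambda$ maximize the concave function $\lambda ca_n-\Psi_n(\lambda)$ on $[0,\Theta\beta_k]$.

If $\lambda=\Theta\beta_k$, then
\[
\lambda c'a_n-\Psi_n(\lambda)\ge\lambda(c'-c)a_n\ge3\ln k\ge z_k+\ln k .
\]
Otherwise the maximum is $\Psi_n^*(ca_n)\ge z_k$, and $ca_n=\Psi_n'(\lambda)\le\lambda A_n$. In this case
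\[
\lambda c'a_n-\Psi_n(\lambda)\ge z_k+2c(c'-c)\ln k .
\]
In both cases \eqref{eq:upper} shows that $S_n<c'a_n$ for large $n$.
\end{proof}

\subsection{Lower bound (sharpness)}

For $n\in R_k$ put $F_{k,n}=\Psi_n-\Psi_{\nu_k}$, so that $0\le F_{k,n}''\le e^{k+1}$.

\begin{lemma}\label{lem:lower}
Fix $J$, $\Theta\ge1$, $\eta\in(0,1]$ and $r>0$. For each $k$ fix $\lambda_k\in[\beta_k/\Theta,\Theta\beta_k]$, $z_k\ge0$ and $N_k\in\{0,1,\dots,\infty\}$. Put $R_k'=\{n\in R_k:n\le N_k\}$, and suppose that on every path
\begin{equation}\label{eq:entropy}
\lambda_kF_{k,n}'(\lambda_k)-F_{k,n}(\lambda_k)\le z_k\qquad(n\in R_k').
\end{equation}
Let $\Lambda=\{k:R_k'\ne\emptyset\}$ and $n(k)=\max R_k'$. Let $\Lambda^*$ be the set of $k\in\Lambda$ with
\[
S_{n(k)}-S_{\nu_k}\ge F_{k,n(k)}'(\lambda_k)-\eta\sqrt{e^k\ln k}.
\]
Then on \eqref{eq:H} Skeptic can force
\[
\sum_{k\in\Lambda}k^{-r-\eta}e^{-z_k}=\infty\ \Rightarrow\ \sum_{k\in\Lambda^*}k^{-r}=\infty .
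\]
\end{lemma}

\begin{proof}
We first construct a submartingale for one window. Fix a large $k$, and write $L=\ln k$, $\lambda=\lambda_k$, $F_n=F_{k,n}$ and $D_n=S_n-S_{\nu_k}$. Sums and products over $i$ run over $i\in R_k'$, $i\le n$. The processes below move only during $R_k'$. We also \emph{abort} them, that is, stop them, before the first round at which $\sum_ip_i>L^{-q-1}$.

Put $\zeta=\eta/(5\Theta)$, $\mu=\zeta\beta_k<\lambda$ and $\epsilon=\zeta^2/(8e\Theta^2)$. Take $\delta$ so small that Lemma \ref{lem:round} applies with both $\delta$ and $2\delta$. Let $\chi_n$ be the indicator that $\lambda|x_i|\le\lambda\sigma_i+\delta(1+\lambda\sigma_i)$ for all $i$. Define
\begin{align*}
Z_n(t)&=\chi_n\exp(tD_n-F_n(t)),\\
Z_n^0&=Z_n(\lambda)\prod_ie^{\epsilon\lambda^2v_i}\big(1-C(\lambda a_i)^qp_i\big)^{-1},\\
Z_n^\pm&=Z_n(\lambda\pm\mu)\prod_ie^{-\epsilon(\lambda\pm\mu)^2v_i}.
\end{align*}
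By Lemma \ref{lem:round}(ii), $Z^0$ is a submartingale. By Lemma \ref{lem:round}(i) with $2\delta$, the processes $Z^\pm$ are supermartingales. Hence
\[
X_n=\max\big\{0,\ Z_n^0-\tfrac14Z_n^+-\tfrac14Z_n^-\big\}
\]
is a submartingale that starts at $1/2$. By \eqref{eq:window} and $\sum_i(\lambda a_i)^qp_i=O(1/L)$, for large $k$ we have
\[
Z_n^0\le e^{\zeta^2L}Z_n(\lambda),\qquad Z_n^\pm\ge e^{-\zeta^2L}Z_n(\lambda\pm\mu).
\]
Taylor's formula gives
\[
Z_n(\lambda\pm\mu)\ge Z_n(\lambda)\exp\big(\pm\mu(D_n-F_n'(\lambda))-e\zeta^2L/2\big).
\]
So $X_n>0$ implies $\mu|D_n-F_n'(\lambda)|\le\ln4+(2+e/2)\zeta^2L\le4\zeta^2L$. That is,
\[
|D_n-F_n'(\lambda)|\le4\zeta L/\beta_k\le\eta\sqrt{e^k\ln k}.
\]
In that case \eqref{eq:entropy} gives $\ln X_n\le\zeta^2L+4\Theta\zeta L+z_k\le\eta L+z_k$.

Now let $\xi^k_n=\frac12k^{-r-\eta}e^{-z_k}X_n$. This submartingale takes values in $[0,k^{-r}/2]$ and starts at $\xi^k_0=\frac14k^{-r-\eta}e^{-z_k}$. For $k\in\Lambda$, its final value $\xi^k_\infty$ is zero unless $k\in\Lambda^*$ or the window was aborted.

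The windows whose indices lie in one residue class modulo $J+1$ are disjoint. Hence $\prod_k(1-\xi^k_n)/(1-\xi^k_0)$, taken over such a class, is a positive supermartingale. Skeptic can force all these $J+1$ products to be bounded. Then $\sum_{k\in\Lambda}\xi_0^k=\infty$ implies $\sum_{k\in\Lambda}\xi^k_\infty=\infty$. The aborted windows contribute a finite amount to the last sum, because the sum of $(\ln k)^{-q-1}$ over them is at most $(J+1)\sum_np_n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}(i)]
Skeptic uses Lemma \ref{lem:lower} for all $J$ and all rational $s,r,\eta\in(0,1)$, with
\[
\lambda_k=\sqrt{2s/e}\,\beta_k,\qquad z_k=s\ln k,\qquad N_k=\infty .
\]
Condition \eqref{eq:entropy} holds because its left side is $\int_0^{\lambda_k}tF_{k,n}''(t)\,dt\le\lambda_k^2e^{k+1}/2$. Consider a path satisfying \eqref{eq:H} on which $s<\rho-\rho_0$. Choose $r>\rho_0$ and a small $\eta$ with $s+r+\eta<\rho$. Then $\sum_{k\in\Lambda^*}k^{-r}=\infty$.

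Fix $\epsilon>0$ and call a round \emph{large} if $\sigma_n>\epsilon b_n$. Let $k_1<k_2<\cdots$ be the indices of the blocks that contain large rounds, so that $\sum_jk_j^{-r}<\infty$. For $j\ge2$, the predecessor of a large round in $B_{k_j}$ lies in $B_{k_j}$ or in the preceding non-empty block, whose index is at least $k_{j-1}$. So $\sum k^{-r}$ converges over the windows that contain a large round or the predecessor of one. Hence there are infinitely many $k\in\Lambda^*$ such that neither the rounds of $R_k$ nor the round $n(k)+1$ is large.

For these $k$, we have $A_{n(k)}<e^{k+1}\le A_{n(k)+1}$ and $v_{n(k)+1}=o(A_{n(k)+1})$. So $A_{n(k)}\sim e^{k+1}$. Also $\lambda_k\sigma_i\le2\epsilon$ on $R_k$. By \eqref{eq:tanh},
\[
F_{k,n(k)}'(\lambda_k)=\sum_{i\in R_k}\sigma_i\tanh(\lambda_k\sigma_i)\ge\frac{\lambda_k(A_{n(k)}-e^{k-J})}{1+2\epsilon}.
\]
Since $\lambda_ke^{k+1}\sim\sqrt s\,a_{n(k)}$ and $S_n=O(a_n)$, we obtain
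\[
\limsup_n\frac{S_n}{a_n}\ge\frac{\sqrt s\,(1-e^{-J})}{1+2\epsilon}-\eta-Ce^{-J/2},
\]
where $C$ depends only on the path. Let $\epsilon,\eta\to0$, $J\to\infty$ and $s\uparrow\rho-\rho_0$.

To cover the case $\rho=\rho_0$, we force $\limsup_nS_n/a_n\ge0$ on \eqref{eq:H}. Fix an integer $N$ and a rational $\epsilon>0$. Start the process $Y_n=\ln(1+\max(-S_n,0))$ at round $N$, and stop it before the first later round at which $y:=-S_{n-1}<\max(\epsilon a_n,2\sigma_n)$. Until then
\[
Y_n\le Y_{n-1}-\frac{x_n}{1+y}+\frac{|x_n|}y\one\{|x_n|>y\},
\]
so $\UE_nY_n\le Y_{n-1}+C_\epsilon p_n$ by Lemma \ref{lem:tail}. Thus Skeptic can force $Y_n$ to be bounded, and $S_{n-1}\le-\epsilon a_n$ cannot hold for all large $n$. Now use \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:fixed}]
By the preceding paragraph we may assume $\Gamma>0$. Let $0<c'<c<\Gamma$. For non-empty $B_k$, let $N_k\in B_k$ minimize $\Psi_n^*(ca_n)$, and denote the minimum by $I_k$. Let $\Lambda$ be the set of $k$ with $I_k\le2\ln k$. Then $\sum_{k\in\Lambda}e^{-I_k}=\infty$. For all other $k$ we reset $N_k=0$.

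Let $k\in\Lambda$ and $N=N_k$. Since $I_k<\infty$, we have $ca_N\le\sum_{i\le N}\sigma_i$. So there is $\lambda_k$ with $\Psi_N'(\lambda_k)=c'a_N$, and $\lambda_k\ge c'a_N/A_N$. Put $z_k=\lambda_k\Psi_N'(\lambda_k)-\Psi_N(\lambda_k)$. This is a sum of the non-negative terms $\tau_i\tanh\tau_i-\ln\cosh\tau_i$, where $\tau_i=\lambda_k\sigma_i$. Hence \eqref{eq:entropy} holds. Furthermore
\[
2\ln k\ge I_k\ge z_k+\lambda_k(c-c')a_N\ge z_k+2c'(c-c')\ln k .
\]
It follows that $\lambda_k\in[\beta_k/\Theta,\Theta\beta_k]$ for some $\Theta$ depending only on $c$ and $c'$. It also follows that $\sum_{k\in\Lambda}k^{-r-\eta}e^{-z_k}=\infty$ when $r+\eta\le2c'(c-c')$.

By Lemma \ref{lem:lower}, Skeptic can force $\Lambda^*$ to be infinite. Since
\[
F_{k,N}'(\lambda_k)\ge c'a_N-\lambda_ke^{k-J}\ge(c'-\Theta e^{-J})a_N,
\]
we get $\limsup_nS_n/a_n\ge c'-\Theta e^{-J}-\eta-Ce^{-J/2}$. Let $\eta\to0$, $J\to\infty$ and then $c'\uparrow\Gamma$.
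\end{proof}

\subsection{Reality's strategy}

We derandomize a random strategy, in the manner of \cite{MT12}.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Put $\kappa_n=(1+\sum_{i\le n}p_i)^{1/q}$, $t_n=\kappa_na_n$ and $p_n'=p_n(t_n)\le1/2$. Apply Lemma \ref{lem:tail} with $t=t_n$ and $1+\delta=\sqrt2$, and compare with the admissible law $\mu_{n,a_n}$. This gives $p_n\kappa_n^{-q}\le Cp_n'$. By the Abel--Dini theorem, $\sum_np_n=\infty$ implies $\sum_np_n'=\infty$. Let
\[
\cL_n=\sum_{j\ge1}2^{-j}\prod_{j\le i\le n}\frac{\one\{|x_i|\ne t_i\}}{1-p_i'},\qquad\cL_0=1 .
\]
The mean of $\cK_n+\cL_n$ under $\mu_{n,t_n}$ is at most $\cK_{n-1}+\cL_{n-1}$. So Reality can choose $x_n$ in such a way that this sum never increases. Then $\cK_n\le2$ and $\cL_n\le2$.

If $\sum_np_n=\infty$, the bound on $\cL_n$ implies that $|x_n|=t_n$ infinitely often. Since $\kappa_n\to\infty$ and $a_n$ is non-decreasing, $|S_n|/a_n$ is unbounded.
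\end{proof}

The last assertion of Theorem \ref{th:fixed} now follows. If Skeptic can force \eqref{eq:LIL}, then by symmetry he can force $S_n=O(a_n)$, so $\sum_np_n<\infty$. Reality can always prevent the capital from increasing, so two disjoint events cannot both be forced. Hence $\Gamma=1$.

\subsection{The integral test}

Let $c_n\ge b_n$ be predictable. With $\omega_3(y)=\min(y^2,|y|^3)$, put
\[
\bar S_n=\sum_{i\le n}\min(x_i,c_i),\qquad d_n=\UE_n\omega_3(x/b_n),\qquad
\Delta_n=\sum_{i\le n}b_id_ie^{8c_i/b_i}.
\]

\begin{proposition}\label{prop:test}
Let $\psi$ be positive and non-decreasing. On the event that $A_n\to\infty$ and $\Delta_n=o(b_n)$, Skeptic can force the following.
\begin{enumerate}
\item If $I(\psi)<\infty$, then $\bar S_n<\sqrt{A_n}\,\psi(A_n)-b_n$ for all large $n$.
\item If $I(\psi)=\infty$ and $c_n\equiv b_n$, then $S_n\ge\bar S_n\ge\sqrt{A_n}\,\psi(A_n)$ infinitely often.
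\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\lambda\le8/b_n$. Treating $|x|\le b_n$ and $|x|>b_n$ separately, we find
\begin{equation}\label{eq:taylor}
\big|e^{\lambda\min(x,c_n)}-1-\lambda x-\lambda^2x^2/2\big|\le C\lambda b_ne^{8c_n/b_n}\omega_3(x/b_n).
\end{equation}
The upper expectation of the right side is $C\lambda(\Delta_n-\Delta_{n-1})$. The fair coin is admissible, so $\omega_3(\sigma_n/b_n)\le d_n$. Therefore
\[
0\le\lambda^2v_n/2-\ln(1+\lambda^2v_n/2)\le\omega_3(\lambda\sigma_n)\le64\lambda b_nd_n .
\]
For $0<\lambda\le1$ define
\[
Z_n^\pm(\lambda)=\exp\big(\lambda(\bar S_n\pm C_1\Delta_n)-\lambda^2A_n/2\big),
\]
\emph{frozen} before the first round with $\lambda b_n>8$. If the absolute constant $C_1$ is large enough, the two estimates above show that $Z^-(\lambda)$ is a supermartingale. They also show that $Z^+(\lambda)$ satisfies the submartingale inequality at every round with
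\begin{equation}\label{eq:regular}
C_1(\Delta_n-\Delta_{n-1})\le b_n .
\end{equation}
The same statements hold for $\int(Z_n^\pm(\lambda)-1)\,\pi(d\lambda)$, for any measure $\pi$ on $(0,1]$ with $\int\lambda\,\pi(d\lambda)<\infty$. To see this, integrate \eqref{eq:taylor} before taking expectations. All coefficients are $O(\lambda)$, and the error is a multiple of the single function $\omega_3(x/b_n)$.

We may assume $\psi\ge1$. Indeed, passing to $\max(\psi,1)$ either changes $\psi$ only on a bounded set, or replaces a function with $I=\infty$ by a larger one with $I=\infty$. Then $\gamma=\psi e^{-\psi^2/2}$ is non-increasing. Let $\psi^U(t)=2\sqrt{\ln\ln\max(t,e^e)}$, for which $I(\psi^U)<\infty$. Passing to $\min(\psi,\psi^U)$ does not affect the convergence of $I$. It strengthens (i), and it does not affect (ii) once (i) is known for $\psi^U$. So we also assume $\psi\le\psi^U$. Write $\psi_n=\psi(A_n)$.

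\medskip\noindent(i)
Choose a positive function $D(t)\uparrow\infty$ with $\int_1^\infty D(t)\gamma(t)\,dt/t<\infty$. The measure $\pi(d\lambda)=D(1/\lambda)\gamma(1/\lambda)\,d\lambda/\lambda$ is finite. So Skeptic can force $\int Z_n^-\,d\pi$ to be bounded.

Suppose that $n$ is large and $\bar S_n\ge\sqrt{A_n}\psi_n-b_n$. For $\lambda\sqrt{A_n}\in[\psi_n,\psi_n+1]$ we have $b_n/3\le1/\lambda\le A_n$. These $\lambda$ are not frozen, and $\ln Z_n^-(\lambda)\ge\psi_n^2/2-7$. Their mass is at least $D(b_n/3)\gamma(A_n)/(\psi_n+1)$. Hence
\begin{equation}\label{eq:laplace}
\int_{\psi_n\le\lambda\sqrt{A_n}\le\psi_n+1}Z_n^-(\lambda)\,\pi(d\lambda)\ge\tfrac12e^{-7}D(b_n/3).
\end{equation}
So this can happen for only finitely many $n$.

\medskip\noindent(ii)
Take $\pi(d\lambda)=\gamma(\lambda^{-4})\,d\lambda/\lambda$. This measure has total mass $I(\psi)/4=\infty$, and $\int\lambda\,d\pi\le1$. Let
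\[
\cM_n=\int(Z_n^+(\lambda)-1)\,\pi(d\lambda),
\]
and let $\cM_n^*$ be the supremum of $\cM_n$ over Reality's $n$th move, which is predictable. Consider a path with $A_n\to\infty$, $\Delta_n=o(b_n)$, and $\bar S_n<\sqrt{A_n}\psi_n$ for all large $n$. We claim that $\cM_n^*\to-\infty$.

For large $n$, whatever $x_n$ is,
\begin{equation}\label{eq:below}
\bar S_n+C_1\Delta_n\le\sqrt{A_n}\psi_n+2b_n\le3\ell_nb_n .
\end{equation}
Since $d_n\to0$, we have $\sigma_n=o(b_n)$ and $b_{n+1}/b_n\to1$. A sufficiently small $\lambda$ is therefore frozen at a late round $m$ at which $y=\lambda b_m\in[7,8]$. By \eqref{eq:below} and $A_m=\ell_mb_m^2$, its final value is at most $\exp(\ell_m(3y-y^2/2))\le1/2$. The other values of $\lambda$ have finite mass and bounded final values. Since $\pi$ is infinite, the contribution of the frozen range $\lambda>8/b_n$ to $\cM_n$ tends to $-\infty$.

For $\lambda\le8/b_n$ and large $n$, we have $\lambda^{-4}\ge A_n$, so $\pi(d\lambda)\le\gamma(A_n)\,d\lambda/\lambda$. Put $u=\psi_n+2/\sqrt{\ell_n}$ and substitute $y=\lambda\sqrt{A_n}$. By \eqref{eq:below}, this range contributes at most
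\[
\gamma(A_n)\int_0^{2u}\big(e^{uy-y^2/2}-1\big)\frac{dy}y
\le\gamma(A_n)\Big(\frac{u^2}2e^{3u^2/8}+\frac{2\sqrt{2\pi}}ue^{u^2/2}\Big).
\]
Here we split the integral at $y=u/2$ and used $e^s-1\le se^s$ on the first part. The right side is bounded, because $u\ge\psi_n\ge1$ and $u^2/2\le\psi_n^2/2+6$. This proves the claim.

For positive integers $N$ and $D$, start the process $D+\cM_N-\cM_n$ at round $N$. Stop it before the first later round at which \eqref{eq:regular} fails or $\cM_n^*>D+\cM_N$. It is a non-negative supermartingale. On the path considered, for suitable $N$ and $D$, it is never stopped and tends to infinity. Lemma \ref{lem:drift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Take $c_n=b_n$. By \eqref{eq:scale} with $q=3$, we have $d_n\le w_n/h(b_n)$. So \eqref{eq:MT} and Kronecker's lemma give $\Delta_n=o(b_n)$. Since $\UE_n\one\{x>b_n\}\le d_n$, Skeptic can force $S_n-\bar S_n$ to be eventually constant. Apply Proposition \ref{prop:test}.
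\end{proof}

\subsection{Proof of the corollary}

By \eqref{eq:pbounds}, \eqref{eq:scale} and $h(x)/x^2\to\infty$, the number $p_n$ is of exact order $1/h(\sqrt{n\ln\ln n})$. Thus (iii)$\Rightarrow$(i) follows from Theorem \ref{th:fixed}. For (ii)$\Rightarrow$(iii), take $\psi(t)=c\sqrt{2\ln\ln\max(t,e^e)}$ with rational $c>0$.

Assume (i), and put $\tilde g(y)=h(y)/y^2$. This function is increasing, so
\[
\frac1{\tilde g(a_n)}\sum_{i\le n}\frac1{a_i^2}\le\sum_i\frac1{h(a_i)}<\infty .
\]
Hence $\tilde g(a_n)\ge\ln n/(C\ell_n)$, and $\tilde g(y)\ge(\ln y)^{2/3}$ for large $y$. Splitting at $|x|=\sqrt{b_n}$ gives
\[
\omega_3(x/b_n)\le\frac{x^2}{b_n^{5/2}}+\frac{h(x)}{b_n^2\,\tilde g(\sqrt{b_n})},
\qquad\text{so}\qquad d_n=O\Big(\frac1{n\sqrt{\ln n}}\Big).
\]
Take $c_n=\max(b_n,a_n/50)$. Then $e^{8c_n/b_n}=O((\ln n)^{1/4})$. Since $\sum_{i\le n}b_i/i=O(b_n)$, we get $\Delta_n=o(b_n)$. The same holds a fortiori for $c_n=b_n$.

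By \eqref{eq:small}, Skeptic can force $x_n\le a_n/50$ for all large $n$. So Proposition \ref{prop:test}(i) with the first choice of $c_n$ gives one half of \eqref{eq:EFKP}. Proposition \ref{prop:test}(ii) gives the other half. \qed

\subsection{Examples}

\begin{example}\label{ex:hedge}
Let $\alpha\ge0$, $q=3$ and $G(y)=G_0(y+y_0)-G_0(y_0)$, where $G_0(y)=\ln y\,(\ln\ln\ln y)^\alpha$ and $y_0$ is large. Then $h(x)\sim\frac12x^2\ln x\,(\ln\ln\ln x)^\alpha$. With constant prices as in Corollary \ref{cor:const}, Skeptic can force the LIL and the integral test if $\alpha>1$. He cannot force the LIL if $\alpha\le1$. Condition \eqref{eq:MT} fails for every $\alpha$.
\end{example}

In the next two examples $w_n=h(\sigma_n)$, so $p_n=0$, and Reality chooses $x_n=\pm\sigma_n$ by fair coin tosses. Skeptic's capital is then a non-negative martingale in the usual sense. So every event that he can force holds almost surely.

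\begin{example}\label{ex:adaptive}
Fix $c\in(0,1)$. Forecaster plays $v_n=A_{n-1}$ (a \emph{doubling}) if $S_{n-1}\ge ca_{n-1}$, and $v_n=1$ otherwise. Then $\rho=1$. Also
\[
\frac{S_n}{a_n}\le\max\Big\{c,\ \frac{S_{n-1}}{\sqrt2\,a_{n-1}}\Big\}+o(1),
\]
so $\limsup_nS_n/a_n\le c$.

Apply the maximal inequality to the supermartingales $\exp(\lambda S_n-\lambda^2A_n/2)$, for $\lambda$ in a finite grid of multiples of $\beta_k$. It shows that $B_k$ contains a doubling with probability at most $k^{-c^2+o(1)}$. Hence $\rho_0\le1-c^2$ almost surely. By Theorem \ref{th:main}(i),
\[
\limsup_nS_n/a_n=c=\sqrt{\rho-\rho_0}\quad\text{almost surely}.
\]

On the other hand, the realized forecasts have $\Gamma=1$ almost surely. Indeed, since $\rho_0<1$, the sum $\sum1/k$ diverges over those $k$ for which no block $B_j$ with $k-\ln k\le j\le k$ contains a doubling. For such $k$ and $n\in B_k$, the doublings contribute $o(A_n)$ to $A_n$. So $\Psi_n(\lambda)\sim\lambda^2A_n/2$ uniformly for $\lambda=O(\beta_k)$, and by convexity $\Psi_n^*(c'a_n)\sim c'^2\ln k$ for each $c'>0$.
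\end{example}

\begin{example}\label{ex:scale}
Let $h(x)=|x|^3$, and let $f\ge1$ increase to infinity. We show that Theorem \ref{th:test} fails if $h(b_n)$ is replaced by $h(f(A_n)b_n)$.

Choose $t_j\ge3$ with $t_{j+1}\ge2t_j$ and $f(e^{t_j})\ge j$. Define $\psi_0\ge1$ on $(e^{t_j},e^{t_{j+1}}]$ by $\psi_0e^{-\psi_0^2/2}=1/t_{j+1}$, and extend it to the left as a constant. Let $\psi=\min(\psi_0,\psi^U)$ and $\gamma=\psi e^{-\psi^2/2}$. Then
\[
\psi(A_n)\ge\sqrt{\ell_n},\qquad I(\psi)=\infty,\qquad\int_1^\infty f(t)^{-3}\gamma(t)\,\frac{dt}t<\infty .
\]
Forecaster starts with $v_1=e^{e^2}$, so that $\ell_n\ge2$. Afterwards he plays $\sigma_n=4b_{n-1}$ (an \emph{intervention}) if $S_{n-1}\ge\sqrt{A_{n-1}}\psi(A_{n-1})-1$, and $\sigma_n=1$ otherwise. An intervention raises the boundary $\sqrt A\,\psi(A)$ by at least
\[
\ell_{n-1}b_{n-1}\big(\sqrt{1+16/\ell_{n-1}}-1\big)\ge\sigma_n .
\]
By induction $S_n<\sqrt{A_n}\psi(A_n)$ for all $n$, so \eqref{eq:EFKP} fails.

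Now consider the non-negative supermartingale $\int_0^1e^{\lambda S_n-\lambda^2A_n/2}\,\pi(d\lambda)$, where $\pi(d\lambda)=f(1/\lambda)^{-3}\gamma(1/\lambda)\,d\lambda/\lambda$. Just before an intervention, the range $\lambda\sqrt{A_{n-1}}-\psi(A_{n-1})\in[0,1]$ is worth at least $f(A_{n-1})^{-3}/C$, by the computation in \eqref{eq:laplace}. In this range $\lambda\sigma_n\ge4$, so the intervention removes at least half of its value in conditional mean. The compensator of a non-negative supermartingale is almost surely finite. Hence $\sum f(A_{n-1})^{-3}$ over the interventions converges almost surely. The other rounds contribute at most $\sum_nb_n^{-3}<\infty$. Thus $\sum_nw_n/h(f(A_n)b_n)<\infty$ almost surely.
\end{example}

\section*{Discussion}

The two classical scales have separate roles in this game. The scale $a_n$ decides the LIL, through the series $\sum_np_n$. The scale $b_n$, on which Theorem \ref{th:MT} was stated, is the one needed for the integral test against an adaptive Forecaster.

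The processes in our proofs are measurable. So Theorems \ref{th:main}(i) and \ref{th:test} also hold almost surely for martingale differences $X_n$, with $v_n$ and $w_n$ the conditional expectations of $X_n^2$ and $h(X_n)$.

For an adaptive Forecaster with $\rho_0>0$, Theorem \ref{th:main} gives only an interval for the limit superior. Example \ref{ex:adaptive} shows that this reflects a real obstruction. Skeptic can force the LIL against each of the realized forecast sequences in a set of probability one, yet he cannot force it on their union. Hence there is no weakest sufficient condition on the forecasts.

We have not treated hedges of faster than polynomial growth, for which the proof of Lemma \ref{lem:tail} breaks down. Nor have we found a necessary and sufficient condition for the integral test when the prices are not constant.

\end{document}
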